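\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\qlin}{\sim_{\mathbb{Q}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Nklt}{Nklt}
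\DeclareMathOperator{\Nlc}{Nlc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Boundedness of generalised lc models]{Boundedness and its Failure for Generalised Log Canonical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that generalised log canonical models of fixed volume can be unbounded, even in codimension one, in every dimension $d\geq 2$ and every Kodaira dimension, with exactly one exception: surfaces of Kodaira dimension $-\infty$. This extends, and in one case corrects, a theorem of Hacon and Jiang. We also give a cohomological criterion for boundedness in every dimension. It covers all models with rational singularities, and it is sharp for log canonical varieties with isolated non-klt points. The proof rests on the boundedness of generalised dlt models, which answers a question of Birkar and Hacon.
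\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is algebraically closed of characteristic zero, and $d\geq 2$ is an integer.

\medskip

The base of the Iitaka fibration of a good minimal model carries a generalised pair whose log canonical divisor is ample. Such a pair is called a \emph{generalised log canonical (lc) model}. Boundedness of these models is a first step in the moduli theory of varieties of intermediate Kodaira dimension. It is known to fail in general, and the aim of this paper is to locate the failure. See \S\ref{S:gpair} and \S\ref{S:bdd} for the terminology.

\begin{defn}\label{def:F}
Given a DCC set $\Phi\subset\bQ^{\geq0}$ and $v\in\bQ^{>0}$, we write $\cF_{glc}(d,\Phi,v)$ for the set of $d$-dimensional projective generalised lc pairs $(X,B+M)$ such that
\begin{itemize}
\item the non-zero coefficients of $B$ lie in $\Phi$,
\item the nef part is $M'=\sum\mu_jM_j'$ with $\mu_j\in\Phi$ and $M_j'$ nef and Cartier, and
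\item $K_X+B+M$ is ample of volume $v$.
\end{itemize}
We write $\cP_\kappa(d,\Phi,v)$ for the subset on which $\kappa(X,K_X)=\kappa$.
\end{defn}

The members with $M'=0$ are bounded by Hacon, McKernan and Xu \cite{HMX18}, and the generalised klt members by Birkar \cite{Bir21}. Filipazzi \cite{Fil18} treated surfaces on which $M$ has bounded Cartier index. In the other direction, Birkar and Hacon \cite[\S5.3]{BH22} found an unbounded set of members whose underlying varieties are lc Fano threefolds. These become bounded after a flip. Hacon and Jiang \cite[Theorem 1.2]{HJ25} then stated that $\cP_\kappa(2,\Phi,v)$ is unbounded for each $\kappa\in\{-\infty,0,1,2\}$ and suitable $\Phi$ and $v$. Our first result settles every dimension, Kodaira dimension and coefficient set.

\begin{thm}\label{thm:main}
Let $\kappa\in\{-\infty,0,\dots,d\}$, and let $\Phi\subset\bQ^{\geq0}$ be a DCC set containing a positive number.
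\begin{enumerate}
\item If $(d,\kappa)=(2,-\infty)$, then $\cP_\kappa(d,\Phi,v)$ is bounded for every $v$.
\item In all other cases there is $v$ such that the varieties underlying $\cP_\kappa(d,\Phi,v)$ are not bounded, not even in codimension one.
\item If $\kappa\geq0$, then for some $v$ the varieties underlying $\cP_\kappa(d,\Phi,v)$ include an unbounded set of lc varieties with semiample canonical divisor and exactly two singular points.
\end{enumerate}
\end{thm}

Part (1) contradicts the case $\kappa=-\infty$ of \cite[Theorem 1.2]{HJ25}. The weak Fano surfaces used there are in fact bounded, see Remark \ref{rem:HJ}. We deduce (1) from a criterion which holds in every dimension and involves only the variety $X$.

\begin{thm}\label{thm:bdd}
Let $\cQ\subset\cF_{glc}(d,\Phi,v)$ consist of those $(X,B+M)$ for which a resolution $\pi\colon X'\to X$ satisfies
\begin{enumerate}
\item[(a)] $R^1\pi_*\cO_{X'}$ has finite support, and
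\item[(b)] $H^2(X,\cO_X)\to H^2(X',\cO_{X'})$ is injective.
\end{enumerate}
Then $\cQ$ is bounded. More precisely, there is $l=l(d,\Phi,v)\in\bN$ such that $l(K_X+B+M)$ is numerically equivalent to a very ample divisor for every member of $\cQ$.
\end{thm}

Both conditions hold if $R^1\pi_*\cO_{X'}=0$. In particular, \emph{the members of $\cF_{glc}(d,\Phi,v)$ with rational singularities are bounded}. They also hold if $X$ is an lc Fano variety with finitely many non-klt points. For surfaces, these two cases are \cite[Theorem 1.3(1),(3)]{HJ25}.

Condition (a) cannot be dropped, since the Fano threefolds of \cite{BH22} have $H^2(X,\cO_X)=0$. Condition (b) is necessary in a stronger sense. Every lc variety with isolated non-klt points that violates it, for instance every lc surface that does, gives rise to an unbounded set.

\begin{thm}\label{thm:iff}
Let $Z$ be a projective lc variety of dimension $d$ which is klt outside a finite set, let $Z'\to Z$ be a resolution, and let $\Phi$ be as in Theorem \ref{thm:main}. Let $\cQ_Z(v)$ be the set of $(X,B+M)\in\cF_{glc}(d,\Phi,v)$ such that there is a birational morphism $h\colon X\to Z$ with $K_X=h^*K_Z$, and $X$ is klt outside a finite set. Then $\cQ_Z(v)$ is bounded for every $v$ if and only if $H^2(Z,\cO_Z)\to H^2(Z',\cO_{Z'})$ is injective.
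\end{thm}

The main step towards Theorem \ref{thm:bdd} is that boundedness is always restored on a dlt model.

\begin{thm}\label{thm:dlt}
One can choose a $\bQ$-factorial generalised dlt model $(Y,B_Y+M_Y)$ of each member of $\cF_{glc}(d,\Phi,v)$ so that these models form a bounded family.
\end{thm}

This answers \cite[Question 1.2]{BH22}, where the case $d\leq3$ was announced without proof. We start from Birkar's birationally bounded models, construct a minimal model of the generic fibre, and spread it out. The difficulty is that the log canonical divisor of this model need not be semiample, so it is not clear that it stays nef on the fibres we need. This is dealt with in \S\ref{S:nef}.

We do not determine the individual values of $v$ for which boundedness fails. Nor do we give a criterion when the support of $R^1\pi_*\cO_{X'}$ has positive dimension.

\section{Preliminaries}

We use the standard results of \cite{KM98,Laz04,BCHM10}. Divisors have rational coefficients. Results quoted over $\mathbb C$ apply by the Lefschetz principle.

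\subsection{Generalised pairs and singularities}\label{S:gpair}

A projective \emph{generalised pair} $(X,B+M)$ is given by a normal projective variety $X$, a divisor $B\geq0$, a projective birational morphism $\phi\colon X'\to X$ and a nef divisor $M'$ on $X'$, such that $K_X+B+M$ is $\bQ$-Cartier for $M=\phi_*M'$. We may replace $X'$ by any higher model. Writing $K_{X'}+B'+M'=\phi^*(K_X+B+M)$, the log discrepancy of a prime divisor $F\subset X'$ is $1-\mult_FB'$. Generalised lc and klt pairs, lc centres, and the loci $\Nklt$ and $\Nlc$ are then defined as usual.

A generalised lc pair is \emph{generalised dlt} if, near the generic point of each lc centre, $(X,B)$ is log smooth and $M'$ descends to $X$. A \emph{generalised dlt model} of a generalised lc pair is a crepant projective birational morphism from a generalised dlt pair which extracts only divisors of log discrepancy zero. There are $\bQ$-factorial such models, and they can be chosen to extract any given finite set of exceptional divisors of log discrepancy zero \cite[Lemma 4.5]{BZ16}.

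\begin{lemma}\label{lem:perturb}
Let $(X,B+M)$ be a projective generalised pair and $H$ an ample divisor. There is $\Delta\geq0$ with $K_X+\Delta\qlin K_X+B+M+H$ and $\Nklt(X,\Delta)\subset\Nklt(X,B+M)$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ is a log resolution. Since $M'+\phi^*H$ is nef and big, there is $G\geq0$ with $M'+\phi^*H\qlin A_m+\frac1mG$ and $A_m$ ample for all $m\gg0$. Take $m$ large, $A_m\geq0$ general, and $\Delta=B+\phi_*(A_m+\frac1mG)$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.1]{HL22}, \cite[Theorem A]{TX24}}]\label{thm:term}
Let $(V,B+M)$ be a projective generalised lc pair with $V$ smooth, and let $A$ be ample. If the pair has a minimal model in the sense of Birkar--Shokurov, then some $(K_V+B+M)$-MMP with scaling of $A$ terminates.
\end{thm}

Such a minimal model may extract divisors, which are then given coefficient one.

\subsection{Bounded families}\label{S:bdd}

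A set of $d$-dimensional projective generalised pairs is \emph{bounded} if there is $r$ such that each member has a very ample divisor $A$ with
\[
A^d\leq r\quad\text{and}\quad A^{d-1}\cdot(K_X+B+M)\leq r.
\]
For a set of varieties we ask only for the first inequality. A set of varieties is \emph{bounded in codimension one} if each is isomorphic in codimension one to a member of a bounded set of normal projective varieties.

To prove that a set is bounded, it suffices to show that every sequence in it has a bounded subsequence. We call a sequence of closed points $t_i$ of a variety $T$ \emph{generic} if every non-empty open subset contains $t_i$ for all $i\gg0$. By Noetherian induction, every sequence in a scheme of finite type has a subsequence which is generic in some subvariety. After discarding finitely many terms, a generic sequence lifts to a generic sequence on any variety that is dominant and generically finite over $T$. We may therefore shrink $T$ and make generically finite base changes. We write $\eta$ for the geometric generic point of $T$.

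\begin{thm}[{\cite[Theorems 1.1, 1.4, 1.2]{Bir21}, \cite[Theorem 8.1]{BZ16}}]\label{thm:birkar}
Fix $d$, $\Phi$ and $v$.
\begin{enumerate}
\item The volumes of the $d$-dimensional projective generalised lc pairs with coefficients as in Definition \ref{def:F} form a DCC set.
\item For the members of $\cF_{glc}(d,\Phi,v)$, the coefficients of $B$, and the $\mu_j$ with $M_j'\not\equiv0$, lie in a fixed finite set.
\item Each member of $\cF_{glc}(d,\Phi,v)$ is birational to a log smooth couple $(\overline X,\overline\Sigma)$ in a fixed bounded set, with the following properties. The divisor $\overline\Sigma$ contains the exceptional divisors of $\overline X\dashrightarrow X$ and the support of the transform of $B$. Each $M_j'$ with $\mu_j>0$ descends to a divisor $\overline M_j$ on $\overline X$. Finally, $\overline H-\sum\mu_j\overline M_j$ is pseudo-effective for some very ample $\overline H\leq\overline\Sigma$.
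\item There is a rational $\theta=\theta(d,\Phi)\in(0,1)$ such that, for every pair as in (1) with $(X,B)$ log smooth, $X'=X$ and $K_X+B+M$ big, the divisor $K_X+\theta B+\theta M$ is big.
\end{enumerate}
\end{thm}

\begin{lemma}\label{lem:inv}
Let $(\cV,\cB)$ be an lc pair, projective and log smooth over a smooth variety $T$. Let $\cM$ be a divisor which is nef on a closed fibre $\cV_t$, and let $\cA$ be relatively ample. For $m$ sufficiently divisible, $h^0\bigl(\cV_u,m(K_{\cV}+\cB+\cM+\cA)|_{\cV_u}\bigr)$ is constant for $u$ near $t$.
\end{lemma}

\begin{proof}
For small $\epsilon>0$, the divisor $\cM+\cA+\epsilon\cB$ is ample over an affine neighbourhood of $t$. Let $G\geq0$ be general in its $\bQ$-linear system. Then $(\cV,(1-\epsilon)\cB+G)$ is klt with big boundary and is log smooth over a neighbourhood of $t$. The log plurigenera of such a family are constant \cite[Theorem 1.8(1)]{HMX13}.
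\end{proof}

\subsection{The cone theorem and adjunction}

The next statements hold for pairs with arbitrary singularities. By definition, an lc centre is not contained in the non-lc locus.

\begin{thm}\label{thm:fujino}
Let $V$ be a normal projective variety and $\Delta\geq0$ a divisor with $K_V+\Delta$ $\bQ$-Cartier.
\begin{enumerate}
\item \textup{\cite[Theorem 1.1]{Fuj11}} A $(K_V+\Delta)$-negative extremal ray of $\overline{NE}(V)$ which is not in the image of $\overline{NE}(\Nlc(V,\Delta))$ is spanned by a curve $C$ with $-(K_V+\Delta)\cdot C\leq2\dim V$.
\item \textup{\cite[Theorem 1.2]{FH23}, \cite[Theorem 9.1]{Fuj11}} Let $V^\nu$ be the normalisation of an lc centre $V'$. There is a generalised pair on $V^\nu$ with $K_{V^\nu}+B+M\qlin(K_V+\Delta)|_{V^\nu}$. Its non-klt locus maps into the union of $\Nlc(V,\Delta)$ and the lc centres strictly contained in $V'$.
\end{enumerate}
\end{thm}

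\section{Proof of Theorem \ref{thm:dlt}}

\subsection{Nefness on general fibres}\label{S:nef}

For deformations of nef adjoint divisors in smooth families, see \cite{LRW25}. We need a generic statement which allows singular fibres.

\begin{lemma}\label{lem:nef}
Let $(Y,B+M)$ be a projective generalised lc pair of dimension $d$ with $Y$ klt. Let $L\equiv K_Y+B+M$ with $rL$ Cartier, and let $H$ be very ample with $H-L$ ample. There is $\beta$, depending only on $d$, $r$ and $H^d$, with the following property. If $L+\delta H$ is big on every subvariety of degree at most $\beta$ for every $\delta>0$, then $L$ is nef.
\end{lemma}

\begin{proof}
Put $k=4dr$, $c=2(1+dk)$ and $\beta=(c+d)^{d^2}H^d$. Suppose that $L$ is not nef. Choose a rational $\delta\in(0,1)$ such that $N=L+2\delta H$ is not nef, and put $P=L+\delta H$. Note that $2H-P$ is ample.

We construct normal projective varieties $V_j$, finite over $Y$ and of strictly decreasing dimension, with pairs $(V_j,\Delta_j)$ and numbers $1\leq a_j\leq1+jk$. Omitting pullbacks from the notation, they will satisfy
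\begin{enumerate}
\item[(i)] $a_jP-(K_{V_j}+\Delta_j)$ is ample,
\item[(ii)] $N$ is nef on $\Nklt(V_j,\Delta_j)$ but not on $V_j$, and
\item[(iii)] $H^{\dim V_j}\cdot V_j\leq(c+d)^{dj}H^d$.
\end{enumerate}
By (ii) each $V_j$ has positive dimension, so we reach a contradiction after at most $d$ steps.

Take $V_0=Y$ and $a_0=1$. For small $s>0$, Lemma \ref{lem:perturb} applied to the generalised klt pair $(Y,(1-s)(B+M))$ and to $sH$ gives a klt pair $(Y,\Delta_0)$ satisfying (i).

Suppose that $(V,\Delta,a)=(V_j,\Delta_j,a_j)$ is given, with $j<d$. By (iii) and the hypothesis, there is $0\leq D\qlin P$ on $V$. Put $Z(\lambda)=\Nklt(V,\Delta+\lambda D)$.

\smallskip
\emph{Step 1. $N$ is not nef on $Z(k)$.}
Suppose it is, and take an $N$-negative extremal ray of $\overline{NE}(V)$. The ray is negative for $P$ and $L$, and by (i) also for $K_V+\Delta+kD$. It does not come from the non-lc locus, on which $N$ is nef. Let $C$ be the curve given by Theorem \ref{thm:fujino}(1). Then $2P\cdot C=(L+N)\cdot C<L\cdot C\leq-1/r$, so
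\[
2d\geq-(K_V+\Delta+kD)\cdot C>-(a+k)P\cdot C>\frac{k}{2r}=2d,
\]
which is absurd.

\smallskip
\emph{Step 2. The next pair.}
On a log resolution we see that there is a smallest $\lambda$ such that $N$ is not nef on $Z(\lambda)$, and that it is rational. By (ii) and Step 1, $0<\lambda\leq k$. The locus $\Nlc(V,\Delta+\lambda D)$ lies in $Z(\lambda')$ for some $\lambda'<\lambda$, so $N$ is nef on it. Hence $N$ fails to be nef on some lc centre of $(V,\Delta+\lambda D)$. Let $V'$ be minimal among these centres, let $V_{j+1}$ be its normalisation, and put $a_{j+1}=a+\lambda$. Theorem \ref{thm:fujino}(2), followed by Lemma \ref{lem:perturb} with a small multiple of $H$, gives $\Delta_{j+1}$ satisfying (i) and (ii).

\smallskip
\emph{Step 3. The degree of $V'$.}
Let $G$ be a general member of $|\cI_{V'}(mH)|$ for $m\gg0$, and put
\[
\Gamma=\Delta+(\lambda-\epsilon')D+\epsilon G,\qquad0<\epsilon'\ll\epsilon\ll1.
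\]
Then $V'\subset\Nklt(V,\Gamma)\subset V'\cup Z(\lambda-\epsilon')$. Since $N$ is nef on $Z(\lambda-\epsilon')$, this set does not contain $V'$. So $V'$ is an irreducible component of $\Nklt(V,\Gamma)$.

As $a+\lambda\leq c/2$, the divisor $cH-(K_V+\Gamma)$ is ample. By Nadel vanishing and Castelnuovo--Mumford regularity, $\cJ(V,\Gamma)\otimes\cO_V((c+d)H)$ is globally generated. Thus $V'$ is a component of an intersection of members of $|(c+d)H|$. By B\'ezout's theorem its degree is at most $(c+d)^d$ times that of $V$. This proves (iii).
\end{proof}

\begin{cor}\label{cor:nef}
Let $\cY\to T$ be a flat projective morphism of varieties, and let $\cL$ be a $\bQ$-Cartier divisor which is nef on $\cY_\eta$. After shrinking $T$, the divisor $\cL_t$ is nef whenever $\cY_t$ is klt and $\cL_t\equiv K_{\cY_t}+B+M$ for some generalised lc pair on $\cY_t$.
\end{cor}

\begin{proof}
Choose $r$ with $r\cL$ Cartier, and $\cH$ relatively very ample with $\cH-\cL$ relatively ample. Let $\beta$ be given by Lemma \ref{lem:nef}. The subvarieties of the fibres of degree at most $\beta$ are parametrised by a subscheme $Q$ of finite type of the relative Hilbert scheme. After shrinking $T$, every component of $Q$ dominates $T$. Each such subvariety of $\cY_t$ is then a flat specialisation of a subvariety of a field extension of $\cY_\eta$, where $\cL+\delta\cH$ is ample for all $\delta>0$. By semicontinuity of $h^0$, this divisor is big on the specialisation. Now apply Lemma \ref{lem:nef}.
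\end{proof}

\subsection{A family of dlt models}

\begin{prop}\label{prop:family}
Let $(X_i,B_i+M_i)$ be a sequence in $\cF_{glc}(d,\Phi,v)$. After passing to a subsequence, there are
\begin{itemize}
\item a flat projective morphism $\cY\to T$ to a smooth variety, with normal irreducible fibres, and a generic sequence $t_i\in T$,
\item $\bQ$-factorial generalised dlt models $f_i\colon\cY_{t_i}\to X_i$, and
\item a $\bQ$-Cartier divisor $\cL$ on $\cY$ with $\cL_{t_i}\equiv f_i^*(K_{X_i}+B_i+M_i)$.
\end{itemize}
\end{prop}

\begin{proof}
When dealing with one member we drop the index and put $L_X=K_X+B+M$. For a birational model $V$ of $X$, let $B_V$ be the transform of $B$ plus the reduced exceptional divisor of $V\dashrightarrow X$. Let $M_V$ be the trace of the nef part, and put $D_V=K_V+B_V+M_V$. On a sufficiently high resolution $q\colon U\to X$, the divisor $D_U-q^*L_X$ is effective and exceptional. Hence $\vol(D_U)=v$, and $\vol(D_V)\geq v$ for every $V$.

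\smallskip
\emph{Step 1. A log smooth family.}
Take $(\overline X,\overline\Sigma)$ as in Theorem \ref{thm:birkar}(3), with a very ample divisor $\overline A$ that bounds it. By Theorem \ref{thm:birkar}(2), a fixed multiple of $M_{\overline X}$ is numerically equivalent to a nef Cartier divisor $N$, and $N$ has bounded degree. By Kodaira vanishing and regularity, $|K_{\overline X}+(d+1)\overline A+N|$ is non-empty, and its members have bounded degree. Hence, after passing to a subsequence, the $(\overline X_i,\overline\Sigma_i)$ are the fibres of a projective log smooth family $(\overline\cX,\overline\Omega)\to T$ over a generic sequence $t_i$, and there is a divisor $\cM$ on $\overline\cX$ with $\cM_{t_i}\equiv M_{\overline X_i}$.

\smallskip
\emph{Step 2. Reaching volume $v$.}
This is the argument of \cite[\S7]{HMX18} and \cite[Proposition 5.2]{Bir21}, which we carry out in the family. Apply Theorem \ref{thm:birkar}(1),(4) to $\Phi\cup\{1\}$. Choose a rational $\epsilon\in(0,1)$ such that the set of volumes misses the interval $(v,(1-\epsilon)^{-d}v]$, and put $\alpha=1-\epsilon(1-\theta)$. Finitely many blow ups of strata give $\cV\to\overline\cX$ on which the components of positive coefficient in the crepant pullback of $(\overline\cX,\alpha\overline\Omega)$ are disjoint, as in \cite[Proposition 2.36]{KM98}.

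Let $V=\cV_{t_i}$, and let $p\colon U\to V$ and $q\colon U\to X$ be a high common resolution. Every $p$-exceptional divisor has log discrepancy at least one with respect to $(\overline X,\alpha\overline\Sigma)$. A section of $m(K_V+\alpha B_V+M_V)$ is also a section of $m(K_{\overline X}+\alpha\overline\Sigma+M_{\overline X})$. It is therefore regular along the $p$-exceptional divisors as a section of $m(K_U+M_U)$, and so it is a section of $mD_U$. Since $K_V+\theta B_V+M_V$ is big, we get
\[
(1-\epsilon)^d\vol(D_V)\leq\vol(K_V+\alpha B_V+M_V)\leq v.
\]
By the choice of $\epsilon$, it follows that $\vol(D_V)=v$.

The divisor $B_V$ is supported on the preimage of $\overline\Sigma$, and its coefficients lie in a finite set. After a base change and passing to a subsequence, there is a boundary $\cB$, with $(\cV,\cB)$ log smooth over $T$, which restricts to $B_V$ for every $i$. Pull $\cM$ back to $\cV$, put $\cD=K_{\cV}+\cB+\cM$, and fix a relatively ample divisor $\cA$. Thus $\cD_{t_i}\equiv D_V$.

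\smallskip
\emph{Step 3. The fibres over the $t_i$ have minimal models.}
By the negativity lemma,
\begin{equation}\label{eq:E}
p^*D_V=q^*L_X+E\quad\text{with }E\geq0.
\end{equation}
Let $G$ be the sum of the $p$-exceptional divisors. Then $\vol(q^*L_X+s(E+G))$ equals $v$ for $s=0$ and $s=1$, hence for all $s\in[0,1]$. By \cite[Theorem A]{BFJ09}, its derivative at $s=0$ is $d\,(q^*L_X)^{d-1}\cdot(E+G)$. As $L_X$ is ample, $E+G$ is $q$-exceptional. In particular, $V\dashrightarrow X$ extracts no divisors.

Take a $\bQ$-factorial generalised dlt model of $(X,B+M)$ on which every divisor of $V$ with log discrepancy zero for $(X,B+M)$ appears. A divisor of $V$ which does not appear has log discrepancy zero for $(V,B_V+M_V)$ and positive log discrepancy for the model. So this model is a minimal model of $(V,B_V+M_V)$ in the sense of Birkar--Shokurov.

\smallskip
\emph{Step 4. The generic fibre has a minimal model.}
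Fix one $t=t_i$ and put $\cD(s)=\cD+s\cA$. By Step 3 and Theorem \ref{thm:term}, some $\cD_t$-MMP with scaling of $\cA_t$ terminates. Hence there is $s_0>0$ such that, for all $s\in[0,s_0]$, this MMP is $\cD(s)_t$-non-positive and makes $\cD(s)_t$ nef. For rational $s\in(0,s_0)$, the big divisor $\cD(s)_t$ is $\bQ$-linearly equivalent to the log canonical divisor of a klt pair, so its transform is semiample. These transforms vanish on the same curves, so they are pullbacks of ample divisors from one variety. Thus for rational $0<a<b<s_0$ and $m$ sufficiently divisible, the multiplication map
\[
H^0(m\cD(a)_u)\otimes H^0(m\cD(b)_u)\longrightarrow H^0\bigl(2m\cD(\tfrac{a+b}2)_u\bigr)
\]
is surjective for $u=t$. By Lemma \ref{lem:inv} and Grauert's theorem, the three spaces are the fibres of vector bundles near $t$. So the map is surjective for $u=\eta$ as well. Lemma \ref{lem:inv} also shows that $\cD(s)_\eta$ is big for $s>0$.

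For a prime divisor $F$ over $\cV_\eta$, let $\sigma_F$ denote the asymptotic order of vanishing along $F$. The function $s\mapsto\sigma_F(\cD(s)_\eta)$ is convex. By the surjectivity, its value at $\frac{a+b}2$ is the mean of its values at $a$ and $b$. It is therefore affine on $(0,s_0)$.

The divisor $\cM_\eta$ is nef, because $\cM_t$ is. Fix a rational $a\in(0,s_0)$ and run a $\cD(a)_\eta$-MMP with scaling of $\cA_\eta$. By \cite{BCHM10} it ends with a $\bQ$-factorial variety $\cY_\eta$. Let $L(s)$ be the transform of $\cD(s)_\eta$. There is $b\in(a,s_0)$ such that every step is $\cD(s)_\eta$-negative for $s\in[0,b]$, and $L(s)$ is nef for $s\in[a,b]$. On a common resolution, the difference $E_s$ of the pullbacks of $\cD(s)_\eta$ and $L(s)$ is affine in $s$, and it is effective and exceptional over $\cY_\eta$ for $s\in[0,b]$. So
\[
\sigma_F(L(s))=\sigma_F(\cD(s)_\eta)-\mult_FE_s
\]
is affine on $(0,b]$. It vanishes on $[a,b]$, hence on $(0,b]$. A big divisor whose asymptotic orders of vanishing are all zero is nef \cite[Proposition 2.8]{ELMNP06}. Letting $s\to0$, we see that $L(0)$ is nef. Thus $\cV_\eta\dashrightarrow\cY_\eta$ is a $\cD_\eta$-MMP ending with a minimal model. In particular, $\cY_\eta$ is klt.

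\smallskip
\emph{Step 5. Spreading out.}
After a base change and shrinking $T$, this MMP extends to $\cV\dashrightarrow\cY$ over $T$. We may assume that $\cY\to T$ is flat with klt fibres, and that the transform $\cL$ of $\cD$ is $\bQ$-Cartier. For varieties with rational singularities, $\bQ$-factoriality is a constructible condition in families \cite[\S12.1]{KM92}, so we may assume that the fibres are $\bQ$-factorial. We may also assume that, on every fibre, each step restricts to a birational contraction with the same relative ampleness properties as on the generic fibre.

Let $V=\cV_{t_i}$ and $Y=\cY_{t_i}$. By the negativity lemma, the numerically trivial divisor $D_V-\cD_{t_i}$ and its transform on $Y$ have the same pullback to a common resolution. So $D_Y\equiv\cL_{t_i}$, and this divisor does not affect log discrepancies. As in \cite[Lemma 3.38]{KM98}, the map $V\dashrightarrow Y$ does not decrease log discrepancies, and it increases them over the locus where it is not an isomorphism. Hence $(Y,B_Y+M_Y)$ is generalised dlt. By Corollary \ref{cor:nef}, $D_Y$ is nef for $i\gg0$.

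We may assume that $U$ has a morphism $q'$ to $Y$. Then $p^*D_V=q'^*D_Y+E'$ with $E'\geq0$ exceptional over $Y$. Compare this with \eqref{eq:E}. The negativity lemma, applied over $X$ and over $Y$, gives $E=E'$, so $q'^*D_Y=q^*L_X$. Since $L_X$ is ample, $Y\dashrightarrow X$ is a morphism $f$, and $D_Y=f^*L_X$. The $f$-exceptional divisors have coefficient one in $B_Y$ by definition. So $f$ is a generalised dlt model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dlt}]
If the theorem fails, there is a sequence in $\cF_{glc}(d,\Phi,v)$ no subsequence of which has bounded $\bQ$-factorial generalised dlt models. This contradicts Proposition \ref{prop:family}, because $\cH_t^d$ and $\cH_t^{d-1}\cdot\cL_t$ are constant for a relatively very ample divisor $\cH$ on $\cY$.
\end{proof}

\begin{rem}
Step 4 is an analogue of \cite[Theorem 1.2]{HMX18} for generalised pairs. The recent preprint \cite{OAI26} asserts the existence of minimal models for all pseudo-effective generalised lc $\bQ$-pairs. We do not use it.
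\end{rem}

\section{Proof of Theorem \ref{thm:bdd}}

We show that, under (a) and (b), the divisor $\cL_\eta$ is numerically equivalent to a semiample divisor. The proof combines semiregularity in the sense of Severi and Kodaira--Spencer \cite{KS59} with a classical argument of Zariski on base loci.

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
It is enough to find $l$ for a subsequence of any given sequence in $\cQ$. Take $\cY\to T$, $\cL$ and $t_i$ as in Proposition \ref{prop:family}. The open subgroup scheme $\Pic^\tau_{\cY/T}\subset\Pic_{\cY/T}$ of numerically trivial classes is of finite type. By generic flatness and Cartier's theorem, we may shrink $T$ so that it is smooth over $T$.

Fix one $t=t_i$ and write $f\colon Y\to X$ for $f_i$. Since $Y$ has rational singularities, (a) and (b) hold with $f$ in place of $\pi$. Choose $m$ such that $m\cL$ is Cartier and $A=m(K_X+B+M)$ is very ample without higher cohomology. Let $s$ be a general section of $\cO_X(A)$, and let $D\subset Y$ be the divisor of $f^*s$.

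\smallskip
\emph{Step 1. $D$ deforms with $Y$.}
By (b) and the Leray spectral sequence, the map $H^1(Y,\cO_Y)\to H^0(X,R^1f_*\cO_Y)$ is surjective. We also have $H^1(Y,\cO_Y(D))=H^0(X,R^1f_*\cO_Y\otimes\cO_X(A))$. By (a), the section $s$ has no zero on the support of $R^1f_*\cO_Y$. Therefore
\begin{equation}\label{eq:semireg}
H^1(Y,\cO_Y)\xrightarrow{\ s\ }H^1(Y,\cO_Y(D))\quad\text{is surjective.}
\end{equation}

Suppose that $D$ has been extended over a local Artinian $T$-scheme, and consider a small extension of that scheme. The associated line bundle extends further, since it differs from $m\cL$ by a point of $\Pic^\tau_{\cY/T}$. The obstruction to extending its section lies in $H^1(Y,\cO_Y(D))$. Changing the extended line bundle by $\xi\in H^1(Y,\cO_Y)$ changes the obstruction by $\xi s$. By \eqref{eq:semireg} we can make the obstruction vanish.

So the scheme of relative effective Cartier divisors on $\cY/T$ is smooth over $T$ at $[D]$. After replacing $T$ by an \'etale neighbourhood of $t$, there is a relative effective Cartier divisor $\cD$ with $\cD_t=D$ and with $\cD\equiv m\cL$ on every fibre.

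\smallskip
\emph{Step 2. $\cD_\eta$ is semiample.}
Multiplication by $s$ maps $R^jf_*\cO_Y\otimes\cO_X(-A)$ to $R^jf_*\cO_Y$. This map is bijective for $j=1$, and it is injective for $j=2$ because $s$ is general. Hence $R^1f_*\cO_D=0$, and Serre vanishing gives $H^1(D,\cO_D(kD))=0$ for $k\gg0$. The sheaf $\cO_D(kD)$ is also globally generated. By cohomology and base change, both properties pass to $\cO_{\cD_\eta}(k\cD_\eta)$ for every $k\gg0$.

It follows that the maps
\[
H^1(\cY_\eta,(k-1)\cD_\eta)\longrightarrow H^1(\cY_\eta,k\cD_\eta)
\]
are surjective for $k\gg0$. The dimensions cannot drop forever, so the maps are eventually bijective. Then every section of $\cO_{\cD_\eta}(k\cD_\eta)$ lifts to $\cY_\eta$, and $|k\cD_\eta|$ is base point free.

\smallskip
\emph{Step 3. Conclusion.}
After shrinking $T$, a multiple $k\cD$ is the pullback of a relatively very ample divisor $\cA$ under a contraction $\cY\to\cX$ over $T$. We may assume that this restricts to a contraction of normal varieties on each fibre. Over $t_i$ it contracts the same curves as $f_i$. So for $i\gg0$ we have $\cX_{t_i}\simeq X_i$ and $\cA_{t_i}\equiv km(K_{X_i}+B_i+M_i)$.
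\end{proof}

\begin{cor}\label{cor:surf}
The members of $\cF_{glc}(2,\Phi,v)$ such that $h^0(X,K_X)=h^0(X',K_{X'})$ for a resolution $X'\to X$ are bounded. In particular, $\cP_{-\infty}(2,\Phi,v)$ is bounded.
\end{cor}

\begin{proof}
Condition (a) holds on every normal surface. The map in (b) is Serre dual to the inclusion $H^0(X',K_{X'})\subset H^0(X,K_X)$. If $\kappa(X,K_X)=-\infty$, both spaces are zero.
\end{proof}

\begin{rem}\label{rem:HJ}
In \cite[\S4.4]{HJ25}, $W$ is the minimal resolution of the cone over a smooth plane cubic $C$. The surface $X_i$ is obtained by blowing up a point $p_i$ of the negative section and contracting the transform of that section. The proof that the $X_i$ are unbounded identifies $\Pic(W)$ with $\bZ^2$, which omits the subgroup $\Pic^0(C)$.

One can see directly that these surfaces are bounded. The transform of the ruling through $p_i$ is a $(-1)$-curve disjoint from the contracted section. Blowing it down exhibits $X_i$ as the blow up, at a smooth point, of the cone over an elliptic curve of degree four.
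\end{rem}

\section{\texorpdfstring{Failure of boundedness for $\cF_{glc}(d,\Phi,v)$}{Failure of boundedness}}

As in \cite{HJ25}, we move the centre of a blow up by torsion classes of growing order. The same mechanism, with non-torsion classes, produces non-projective surfaces \cite{Sch99}, \cite[Example 6]{Kol21}. Non-projective complete lc surfaces exist exactly in Kodaira dimensions $0$, $1$ and $2$ \cite{FMS}, which matches Theorem \ref{thm:main} for $d=2$.

\subsection{A general construction}\label{S:constr}

Fix $0<\mu\in\Phi$. Let $(W,C)$ be a projective $\bQ$-factorial dlt pair of dimension $d$, with $C$ reduced, such that
\begin{enumerate}
\item[(W1)] $K_W+C$ is $\bQ$-linearly equivalent to a divisor whose support misses $C$, and
\item[(W2)] $H^1(W,\cO_W)\to H^1(C,\cO_C)$ is not surjective.
\end{enumerate}
The group $\operatorname{Cl}(W)/\Pic(W)$ is torsion, and it is finitely generated by \cite[Lemma 1.1]{Kaw88}. Let $e$ be its order, and put $\gamma=1/(e\mu)$. Take a sufficiently ample Cartier divisor $H$, and put $H_s=H+s(K_W+C)$. We may assume that $H_s-C$ and $H_s-2C$ are ample for $s\in[-1,2\gamma]$, and that $H|_C+P$ is very ample for all $P\in\Pic^0(C)$.

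Since $C$ is seminormal, $\Pic^0(C)$ is semi-abelian \cite{Gei09}. By (W2), its quotient $J$ by the image of $\Pic^0(W)$ is non-zero. Choose a connected component $C'$ of $C$ such that $\Pic^0(C')\to J$ is non-zero. For each $n$, choose a torsion class $P_n\in\Pic^0(C')$ whose image in $J$ has order $n$.

Call a reduced Cartier divisor on $C$ \emph{admissible} if it contains no lc centre of $(W,C)$, and $W$ and $C$ are smooth at its generic points. A general member of $|H|_C|$ is admissible. Let $D_1,\dots,D_l$ be its connected components, with $D_1\subset C'$. For $n\gg0$ there is an admissible divisor
\[
D^{(n)}=D_1^{(n)}+D_2+\dots+D_l\quad\text{with}\quad D_1^{(n)}\sim D_1+P_n,
\]
whose connected components are the displayed summands. Indeed, if $d\geq3$, then ample divisors on $C'$ are connected, and we take $D_1^{(n)}$ general in $|H|_{C'}+P_n|$. If $d=2$, then adjunction and $\Pic^0(C')\neq0$ show that $C'$ is an elliptic curve or a cycle of rational curves, and we translate the point $D_1$ by $P_n$.

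We now drop $n$ from the notation where possible. Define
\[
g\colon Y=\operatorname{Proj}_W\bigoplus_{k\geq0}\ \sum_{j=0}^k\cI_{D^{(n)}}^{\,j}\cdot\cO_W(-(k-j)C)\longrightarrow W.
\]
If $W$ is smooth, this is the blow up of $D^{(n)}$. In general, pass locally to the index one cover of $C$, which is klt and hence Cohen--Macaulay. There the preimage of $D^{(n)}$ is cut out by a regular sequence of length two, and $Y$ is the quotient of its blow up. That blow up is Cohen--Macaulay and smooth in codimension one, and its exceptional divisor is a $\bP^1$-bundle.

It follows that $Y$ is normal. Let $E$ be the reduced exceptional divisor of $g$, with connected components $E_1,\dots,E_l$, and let $S$ be the transform of $C$. The local description shows that $eE$ is Cartier, that $S$ is $g$-ample, and that
\[
S\simeq C,\qquad E|_S=D^{(n)},\qquad g^*C=S+E,\qquad K_Y+S=g^*(K_W+C).
\]
By admissibility, all lc centres of the lc pair $(Y,S)$ lie in $S$. So $Y$ is klt. Put
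\begin{equation}\label{eq:L}
L_s=g^*H_s-E=g^*(H_s-C)+S=g^*(H_s-2C)+2S+E,\qquad L=L_0.
\end{equation}

\begin{lemma}\label{lem:constr}
The divisor $L$ is semiample. It defines a morphism $f\colon Y\to X_n$ which contracts the connected components of $S$ to points and is an isomorphism elsewhere, and $K_Y+S=f^*K_{X_n}$. With nef part $\mu\cdot eL$, we have $(X_n,M_n)\in\cF_{glc}(d,\Phi,v)$ for some $v$ independent of $n$.
\end{lemma}

\begin{proof}
The class $L|_S=-P_n$ is torsion, and $L_s|_S\equiv0$ by (W1). By \eqref{eq:L}, for $s\in[-1,2\gamma]$ the divisor $L_s$ is big and is positive on every curve not contained in $S$. In particular it is nef.

Let $k$ be sufficiently divisible. Since $kL-S=K_Y+(k-1)L+L_{-1}$, Kawamata--Viehweg vanishing shows that $H^0(Y,kL)\to H^0(S,kL|_S)=H^0(S,\cO_S)$ is surjective. So $|kL|$ has no base point on $S$. By \eqref{eq:L} it has none elsewhere. This gives $f$, and (W1) gives $K_Y+S=f^*K_{X_n}$.

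Thus $(X_n,M_n)$ is generalised lc, and $f^*(K_{X_n}+M_n)=e\mu L_\gamma$. Since $2L_\gamma=L+L_{2\gamma}$, the divisor $K_{X_n}+M_n$ is ample. Finally, $L_\gamma|_S\equiv0$ gives
\[
L_\gamma^d=L_\gamma\cdot\bigl(g^*(H_\gamma-C)\bigr)^{d-1}=H_\gamma\cdot(H_\gamma-C)^{d-1},
\]
which does not depend on $n$.
\end{proof}

\begin{prop}\label{prop:unbdd}
For any choice of ample Cartier divisors $A_n$ on $X_n$, we have $(f^*A_n)^{d-1}\cdot E_1\to\infty$. The generalised pairs $(X_n,M_n)$ are not bounded.
\end{prop}

\begin{proof}
Put $N=f^*A_n$ and $G=g_*N$. The degree of $N$ on the fibres of the $\bP^1$-bundles above is positive and locally constant. So
\begin{equation}\label{eq:N}
N=g^*G-\sum_jb_jE_j
\end{equation}
with positive integers $b_j$. As $N$ is trivial on $S$, we get
\[
eb_1P_n=(eG)|_C-e\sum_jb_jD_j\quad\text{in }\Pic(C).
\]
Modulo the image of $\Pic^0(W)$, the right hand side lies in the group generated by the N\'eron--Severi group of $W$ and the $D_j$. This group is finitely generated and independent of $n$. If $e'$ is the order of its torsion subgroup, then $n$ divides $ee'b_1$. Hence $b_1\to\infty$.

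Near $E_1$, the divisor $N-b_1L$ is a pullback from $W$. It is numerically trivial on $S\cap E_1$, which maps onto $g(E_1)$. So it is numerically trivial on $E_1$. Since $eL$ is Cartier, nef, and big on $E_1$, we obtain
\[
N^{d-1}\cdot E_1=b_1^{d-1}L^{d-1}\cdot E_1\geq(b_1/e)^{d-1}\longrightarrow\infty.
\]
By \eqref{eq:L}, $A_n^{d-1}\cdot(K_{X_n}+M_n)\geq e\mu\,N^{d-1}\cdot E_1$. This proves the second claim.
\end{proof}

\subsection{Crepant models}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Suppose that the map on $H^2$ is injective, and let $h\colon X\to Z$ be as in the statement. By relative Nadel vanishing, $R^jh_*\cJ(X,0)=0$ for $j>0$. As $\cO_X/\cJ(X,0)$ has finite support, $R^jh_*\cO_X=0$ for $j>0$. So $H^2(X,\cO_X)=H^2(Z,\cO_Z)$, and $X$ satisfies (b). It satisfies (a) because klt singularities are rational. By Theorem \ref{thm:bdd}, $\cQ_Z(v)$ is bounded.

Suppose that the map is not injective. Let $\tau\colon(W,C)\to Z$ be a $\bQ$-factorial dlt model. Then $K_W+C=\tau^*K_Z$ and $\tau(C)$ is finite, which gives (W1). By Kawamata--Viehweg vanishing, $R^j\tau_*\cO_W(-C)=0$ for $j>0$. So the Leray spectral sequence yields an exact sequence
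\[
H^1(W,\cO_W)\to H^1(C,\cO_C)\to H^2(Z,\cO_Z)\to H^2(W,\cO_W).
\]
As $W$ has rational singularities, the last map is not injective, and (W2) follows.

Now apply \S\ref{S:constr}. The morphism $\tau\circ g$ contracts $S$ to a finite set, so it factors through a crepant morphism $X_n\to Z$. Moreover, $X_n$ is klt outside $f(S)$. Hence $(X_n,M_n)\in\cQ_Z(v)$, and this set is not bounded by Proposition \ref{prop:unbdd}.
\end{proof}

\subsection{Minimal varieties with two singular points}\label{S:two}

For $0\leq\kappa\leq d$ we choose $(W,C)$ as follows. In each case $W$ is smooth, $C=C_0+C_1$ consists of two disjoint copies of an abelian variety $Q$ of dimension $d-1$, and $K_W+C$ is semiample of Iitaka dimension $\kappa$.

For $\kappa\in\{0,1\}$, let $\Gamma$ be a smooth projective curve of genus $\kappa$. Take $W=Q\times\Gamma$, and let $C_0$ and $C_1$ be two fibres over $\Gamma$. Then (W1) is clear. The image of the map in (W2) is the diagonal, so (W2) holds.

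For $\kappa\geq2$, choose $Q$ with a quotient of dimension $\kappa-1$, and let $\Theta$ be the pullback of a very ample divisor from that quotient. The bundle $R=\bP(\cO_Q\oplus\cO_Q(\Theta))$ has disjoint sections $R^-$ and $R^+\sim R^-+\Theta$. We have $K_R\sim-R^--R^+$, and $|R^+|$ is free of Iitaka dimension $\kappa$. Let $\rho\colon W\to R$ be the double cover given by $\cO_R(2R^+)$ and a general member of $|4R^+|$. It splits over $R^-$, and we put $C=\rho^*R^-$. Then
\[
K_W+C\sim\rho^*R^+\quad\text{and}\quad K_W\sim\rho^*\Theta,
\]
so (W1) holds. As $\kappa\geq2$, we have $H^1(R,-2R^+)=0$. Thus $h^1(\cO_W)=d-1<h^1(\cO_C)$, which gives (W2).

By Lemma \ref{lem:constr}, $(X_n,M_n)\in\cP_\kappa(d,\Phi,v)$. The variety $X_n$ is lc with exactly two singular points, and $K_{X_n}$ is semiample.

\begin{thm}\label{thm:two}
For any choice of very ample divisors $A_n$ on these $X_n$, we have $A_n^d\to\infty$.
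\end{thm}

\begin{proof}
Put $N=f^*A_n$. By Proposition \ref{prop:unbdd}, it is enough to bound $N^{d-1}\cdot E_1$ in terms of $A_n^d$.

If $\kappa\geq1$, then $|K_W|\neq\emptyset$ and $K_Y=g^*K_W+E$. A general curve section of $X_n$ has degree $A_n^d$, and its genus $p$ satisfies
\[
N^{d-1}\cdot E_1\leq A_n^{d-1}\cdot K_{X_n}\leq2p-2\leq(A_n^d)^2.
\]

If $\kappa=0$, then $W=Q\times\bP^1$, and we may assume that $C'=C_0$. In \eqref{eq:N}, write $G\sim\mathrm{pr}_1^*G_Q+cC_0$. Restricting to $C_1\simeq Q$ gives $G_Q\sim\sum_{D_j\subset C_1}b_jD_j$. Hence
\[
N-\sum_{D_j\subset C_0}(c-b_j)E_j
\]
is linearly equivalent to an effective divisor. The transform of a fibre of $\mathrm{pr}_1$ meeting $g(E_j)$ has positive $N$-degree, so $c>b_j$ for every $j$. Therefore $N^{d-1}\cdot E_1\leq N^d=A_n^d$.
\end{proof}

\subsection{Failure of boundedness in codimension one}

\begin{thm}\label{thm:codim}
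If $(d,\kappa)\neq(2,-\infty)$, then for some $v$ the varieties underlying $\cP_\kappa(d,\Phi,v)$ are not bounded in codimension one.
\end{thm}

\begin{proof}
An isomorphism in codimension one between normal projective surfaces is an isomorphism. So the case $d=2$ is Theorem \ref{thm:two}.

Let $d\geq3$. Write $\kappa=\kappa_1+\kappa_2$ with $\kappa_1\in\{0,1,2\}$ and $\kappa_2\in\{-\infty,0,\dots,d-2\}$. Let $W$, $Y$, $L$ and $X_n$ come from \S\ref{S:two} in dimension two and Kodaira dimension $\kappa_1$. Choose a product $F$ of $d-2$ curves of genus at most two such that
\[
\kappa(F)=\kappa_2\quad\text{and}\quad\operatorname{Hom}(\Alb W,\Pic^0F)=0.
\]
This is possible because there are infinitely many isogeny classes of elliptic curves $y^2=x(x-1)(x-\lambda)$. For genus two, take the normalised fibre product of two of them over the $x$-line; its Jacobian is isogenous to their product.

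Choose an ample Cartier divisor $H_F$ with $K_F+\mu H_F$ ample. With nef part $\mu(\mathrm{pr}_1^*L+\mathrm{pr}_2^*H_F)$, the varieties $X_n\times F$ give members of $\cP_\kappa(d,\Phi,v)$ for a fixed $v$.

Let $X^\dagger$ be a normal projective variety isomorphic to $X_n\times F$ in codimension one, and let $A^\dagger$ be very ample on it. By the choice of $F$, we have $\Pic(Y\times F)=\Pic Y\times\Pic F$. So the transform of $A^\dagger$ is linearly equivalent to $\mathrm{pr}_1^*A_n+\mathrm{pr}_2^*A_F$ for Weil divisors $A_n$ and $A_F$. By the K\"unneth formula on the smooth locus, $X^\dagger$ is the Segre product of the images $X_n^\dagger$ and $F^\dagger$ of the maps given by $|A_n|$ and $|A_F|$.

It follows that $X_n^\dagger$ is normal and that $X_n\dashrightarrow X_n^\dagger$ is an isomorphism in codimension one, hence an isomorphism. So $A_n$ is very ample and $(A^\dagger)^d\geq A_n^2$. By Theorem \ref{thm:two}, this tends to infinity with $n$.
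\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Corollary \ref{cor:surf}, part (2) is Theorem \ref{thm:codim}, and part (3) is Theorem \ref{thm:two}.
\end{proof}

\end{document}
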